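# A short proof of the pathwise transport bound for the Euler scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi, Jourdain and Kohatsu-Higa showed that a uniformly elliptic scalar diffusion and its $N$-step Euler scheme are at Wasserstein distance $O(N^{-2/3+\varepsilon})$ for the supremum norm. We give a short, elementary proof under weaker hypotheses, using one explicit time change. In a separate final section, a second argument raises the exponent $2/3$ to the optimal value $1$.

## 1. Introduction

Fix $T>0$ and $x_0\in\mathbb R$. Put $h=T/N$ and $\underline t=h\lfloor t/h\rfloor$. The diffusion and its Euler scheme start at $x_0$ and solve, for $t\ge0$,

$$dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt, \tag{1}$$

$$d\bar X_t=\sigma(\bar X_{\underline t})\,dW_t+b(\bar X_{\underline t})\,dt.$$

Write $|f|_\infty=\sup_{t\le T}|f_t|$, and $\|\cdot\|_p$ for the $L^p$ norm. The Wasserstein distance $\mathcal W_p(\mathcal L(X),\mathcal L(\bar X))$ is the infimum of $\big\||X-\bar X|_\infty\big\|_p$ over all couplings of the two laws. Let $C^k_b$ denote the $C^k$ functions that are bounded together with their derivatives up to order $k$.

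### Previous results

Driving both processes by the same Brownian motion gives $\mathcal W_p=O(N^{-1/2})$ [8]. The weak error expansion of Talay and Tubaro [13] shows that one cannot beat $N^{-1}$ in general.

Alfonsi, Jourdain and Kohatsu-Higa [1, Theorem 3.2] obtained $O(N^{-2/3+\varepsilon})$ for every $p\ge1$ and $\varepsilon>0$, assuming $\sigma^2\in C_b^4$, $b\in C_b^3$ and $\inf\sigma^2>0$. Their proof has two parts.

- It first bounds the distance between time marginals. This uses PDEs for the quantile functions, two-sided Gaussian density estimates and Malliavin calculus. (This part was extended to higher dimension in [2].)
- It then passes to paths. This uses Kantorovich duality on a coarse grid and a stability estimate for diffusion bridges.

To my knowledge, this is the only proof, and the best rate, known for general $\sigma$. For *linear* $\sigma$, Clément and Gloter [4] obtained $O(\log N/N)$ using the Komlós–Major–Tusnády construction [9]. Davie [5] and Flint and Lyons [7] applied that construction to other schemes.

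### What is new

**Theorem 1.** *Let $\sigma,b\in C_b^2$ and $\inf\sigma>0$. For all $p\ge1$ and $\varepsilon>0$ there is $C<\infty$ such that, for all $N\geq 1$,*
$$\mathcal W_p(\mathcal L(X),\mathcal L(\bar X))\le C\,N^{-2/3+\varepsilon}.$$

This contains the theorem of [1]. Indeed, there $\sigma$ is continuous and does not vanish, so after possibly replacing $(\sigma,W)$ by $(-\sigma,-W)$ we have $\sigma\in C_b^4$ and $\inf\sigma>0$.

The main contribution is the proof, which is entirely contained in Section 2. It uses none of the ingredients listed above. It needs only the Burkholder–Davis–Gundy (BDG) inequalities, Kolmogorov's criterion, Gronwall's lemma and the time change formula. Unlike the coupling of [1], ours is explicit.

Coupling by time change is a classical idea, going back to Skorokhod, Strassen, Dambis and Dubins–Schwarz. The new point is the choice of clock, which satisfies the exact identity (4) below.

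Section 3 is a complement and plays no role in the proof of Theorem 1. It proves the following by a different, less elementary argument.

**Theorem 2.** *If in addition $\sigma\in C_b^3$, then Theorem 1 holds with $N^{-1+\varepsilon}$ in place of $N^{-2/3+\varepsilon}$.*

## 2. Proof of Theorem 1

### Notation and standard facts

Constants never depend on $N$, or on time variables and indices. For a random variable $Z$ and a number $u$, we write $Z=\mathcal O(u)$ if $\|Z\|_q\le C_qu$ for every $q<\infty$. By Cauchy–Schwarz, $\mathcal O(u)\,\mathcal O(v)=\mathcal O(uv)$.

Fix $\alpha\in(0,\frac12)$. Let $[f]_\alpha$ be the $\alpha$-Hölder seminorm of $f$, taken on $[0,T]$ unless stated otherwise. We use three textbook facts.

**(B)** *Burkholder's inequality.* For martingale differences $d_k$ and $q\ge2$, we have $\|\sum d_k\|_q^2\le C_q\sum\|d_k\|_q^2$.

**(K)** *Kolmogorov's criterion* [12, Theorem I.2.1]. If $Z$ is continuous and $Z_t-Z_s=\mathcal O(u|t-s|^{1/2})$ on a fixed bounded interval, then $[Z]_\alpha=\mathcal O(u)$ on that interval.

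**(T)** *Time change* [12, §V.1]. Let $\theta$ be progressively measurable and bounded between two positive constants. Let $A_t=\int_0^t\theta_s^2\,ds$, and let $Y$ be the strong solution of
$$dY_t=\theta_t\,\sigma(Y_t)\,dW_t+\theta_t^2\,b(Y_t)\,dt,\qquad Y_0=x_0. \tag{2}$$
Then $Y_t=X_{A_t}$, where $X$ solves (1) driven by the Brownian motion $u\mapsto\int_0^{A^{-1}(u)}\theta\,dW$.

### Step 1. The Euler scheme almost solves an equation of the form (2)

Put $\rho_t=\sigma(\bar X_{\underline t})/\sigma(\bar X_t)$. It takes values in $[\kappa^{-1},\kappa]$, where $\kappa=\sup\sigma/\inf\sigma$. Define
$$R_t=\int_0^t(\rho_s^2-1)\,ds,\qquad Q_t=\int_0^t\big(b(\bar X_{\underline s})-\rho_s^2\,b(\bar X_s)\big)\,ds.$$
Then
$$d\bar X_t=\rho_t\,\sigma(\bar X_t)\,dW_t+\rho_t^2\,b(\bar X_t)\,dt+dQ_t. \tag{3}$$

The following lemma, a computation familiar from the analysis of the Milstein scheme, applies to both $R$ and $Q$. It gives $[R]_\alpha=\mathcal O(h)$ and $|Q|_\infty=\mathcal O(h)$.

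**Lemma 3.** *Let $g\in C_b^2(\mathbb R^2)$ vanish on the diagonal, and let $I_t=\int_0^tg(\bar X_{\underline u},\bar X_u)\,du$. Then $[I]_\alpha=\mathcal O(h)$.*

*Proof.* We have $\bar X_u-\bar X_{\underline u}=\sigma(\bar X_{\underline u})(W_u-W_{\underline u})+\mathcal O(h)$. Taylor's formula therefore gives
$$g(\bar X_{\underline u},\bar X_u)=c(\bar X_{\underline u})(W_u-W_{\underline u})+\mathcal O(h),$$
where $c(x)=\sigma(x)\,\partial_2g(x,x)$ is bounded.

Fix $s<t\le T$ and let $J_k=[s,t]\cap[kh,(k+1)h)$. The variables $c(\bar X_{kh})\int_{J_k}(W_u-W_{kh})\,du$ are martingale differences of size $\mathcal O(h^{1/2}|J_k|)$. Since $\sum_k h|J_k|^2\le h^2(t-s)$, (B) shows that their sum is $\mathcal O(h\sqrt{t-s})$. The Taylor remainder contributes $\mathcal O(h(t-s))$. Hence $I_t-I_s=\mathcal O(h\sqrt{t-s})$, and (K) concludes. ∎

### Step 2. The coupling

To motivate the choice of $\theta$, compare (2) and (3). With $\theta=1$ the clock is exact, but the volatility is off by about $h^{1/2}$. With $\theta=\rho$ the volatility is exact, but the clock is off by about $h$, which again displaces the path by about $h^{1/2}$. We let the clock absorb only the fast oscillations of $\rho$.

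Set $\delta=h^{2/3}$, and let $m$ be the exponential moving average of $\rho^2$ on the time scale $\delta$:
$$m_t=e^{-t/\delta}+\frac1\delta\int_0^te^{-(t-s)/\delta}\rho_s^2\,ds,\qquad\text{that is,}\qquad \delta\,m'=\rho^2-m,\quad m_0=1.$$
Being an average, $m_t$ lies in $[\kappa^{-2},\kappa^2]$. We may therefore apply (T) with
$$\theta_t=\rho_t/\sqrt{m_t}.$$
This produces $Y$, $A$ and a process $X$ with the law of the diffusion, such that $Y_t=X_{A_t}$. **The pair $(X,\bar X)$ is our coupling.**

Since $\theta^2=\rho^2/m=1+\delta\,m'/m$, the clock is exactly
$$A_t=t+\delta\log m_t. \tag{4}$$

By Fubini's theorem,
$$\delta\,(m_t-1)=\int_0^te^{-(t-s)/\delta}\,dR_s=\int_0^\infty e^{-v}\big(R_t-R_{(t-\delta v)^+}\big)\,dv.$$
For $t\le T$, the last integral is at most $C[R]_\alpha\delta^\alpha$ in absolute value. Using $[R]_\alpha=\mathcal O(h)$, then (4) and $|\log m_t|\le\kappa^2|m_t-1|$, we get
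$$|m-1|_\infty=\mathcal O(h\delta^{\alpha-1}),\qquad \sup_{t\le T}|A_t-t|=\mathcal O(h\delta^\alpha). \tag{5}$$

### Step 3. $Y$ is close to $\bar X$

The functions $\sigma$ and $b$ are bounded and Lipschitz, and $\rho$ and $m$ are bounded between positive constants. Hence
$$|\theta_t\sigma(Y_t)-\rho_t\sigma(\bar X_t)|+|\theta_t^2b(Y_t)-\rho_t^2b(\bar X_t)|\le C\big(|Y_t-\bar X_t|+|m_t-1|\big).$$

Let $q\ge2$ and $F(t)=\mathbb E\sup_{s\le t}|Y_s-\bar X_s|^q$, which is finite because the coefficients are bounded. Subtract (3) from (2) and apply the BDG and Hölder inequalities. For $t\le T$ this gives
$$F(t)\le C\int_0^tF(s)\,ds+C\,\mathbb E|m-1|_\infty^q+C\,\mathbb E|Q|_\infty^q.$$
By Gronwall's lemma, (5) and $|Q|_\infty=\mathcal O(h)$,
$$|Y-\bar X|_\infty=\mathcal O(h\delta^{\alpha-1}+h)=\mathcal O\big(h^{(1+2\alpha)/3}\big). \tag{6}$$

### Step 4. $Y$ is close to $X$

For $t\le T$, both $t$ and $A_t$ lie in $[0,\kappa^4T]$. On this interval $[X]_\alpha=\mathcal O(1)$ by BDG and (K), because $X$ solves (1) with bounded coefficients. So (5) gives
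$$|Y-X|_\infty=\sup_{t\le T}|X_{A_t}-X_t|\le[X]_\alpha\,\sup_{t\le T}|A_t-t|^\alpha=\mathcal O\big(h^{\alpha+2\alpha^2/3}\big). \tag{7}$$

As $\alpha\uparrow\frac12$, the exponents in (6) and (7) both tend to $\frac23$. Choose $\alpha$ so that both exceed $\frac23-\varepsilon$. Then $|X-\bar X|_\infty=\mathcal O(h^{2/3-\varepsilon})$, which proves Theorem 1. ∎

## 3. Complement: the optimal exponent

We now prove Theorem 2. The distance $\mathcal W_p$ is finite and nondecreasing in $p$. It therefore suffices to fix $p\ge2$ and prove the bound $CN^{-1+1/p}\log N$ for large $N$. We will use the following consequence of $\max|Z_j|^p\le\sum|Z_j|^p$.

**(M)** The maximum of at most $2N$ variables, each $\mathcal O(u)$, has $L^p$ norm at most $CN^{1/p}u$.

On $\mathbb R^d$, let $(e_k)$ be the standard basis and $\gamma$ the standard Gaussian measure. Put $S_j(x)=x_1+\dots+x_j$ and $|x|_S=\max_j|S_j(x)|$. Let $\mathcal W_p^S$ be the Wasserstein distance for this norm.

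For $v\in\mathbb R^d$, let $D_vf=\langle v,x\rangle f-\partial_vf$, the adjoint of $\partial_v$ in $L^2(\gamma)$. The operators $D_v$ depend linearly on $v$ and commute with each other on polynomials.

### 3.1. A transport inequality

The next lemma is a form of an inequality of Peyre [11] and Ledoux [10].

**Lemma 4.** *Let $L>0$ be a probability density with respect to $\gamma$. Suppose that $L-1=\sum_iD_{v_i}f_i$, a finite sum with $f_i\in C^1\cap L^p(\gamma)$. Then, with $V=\sum_if_iv_i$,*
$$\mathcal W_p^S(L\gamma,\gamma)\le p\,\big\||V|_S\big\|_{L^p(\gamma)}.$$

*Proof.* For $s\in[0,1]$, put $\mu_s=(1-s+sL)\gamma$ and $U_s=V/(1-s+sL)$. Integration by parts shows that $\partial_s\mu_s+\operatorname{div}(U_s\mu_s)=0$ in the sense of distributions. Moreover, for $1\le q\le p$,
$$\int|U_s|_S^q\,d\mu_s\le(1-s)^{1-q}\int|V|_S^q\,d\gamma.$$

The superposition principle [3, Theorem 8.2.1] applies to any weakly continuous curve of probability measures solving this equation with $\int_0^1\!\int|U_s|^q\,d\mu_s\,ds<\infty$ for some $q>1$. Here $q=3/2$ works. It provides a random absolutely continuous path $Z$ with $Z_s\sim\mu_s$ for all $s$ and $\dot Z_s=U_s(Z_s)$ for almost all $s$. By Minkowski's inequality,
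$$\big\||Z_1-Z_0|_S\big\|_p\le\big\||V|_S\big\|_{L^p(\gamma)}\int_0^1(1-s)^{1/p-1}\,ds,$$
and the last integral equals $p$. ∎

### 3.2. Coupling a perturbed Gaussian random walk

Let $H(x)=x^2-1$.

**Proposition 5.** *Let $\xi$ be a standard Gaussian vector in $\mathbb R^N$. Let $\lambda_k$ be a $C^1$ function of $\xi_1,\dots,\xi_{k-1}$ with $|\lambda_k|\le KN^{-1/2}$, and put $\hat\xi_k=\xi_k+\lambda_kH(\xi_k)$. Then, for $N\ge N_0(K)$,*
$$\mathcal W_p^S(\mathcal L(\hat\xi),\gamma)\le C_{K,p}\,N^{-1/2+1/p}\log N.$$

The proof writes a perturbation of a Gaussian density as a divergence, as in Davie [6]. Its dyadic scales are inspired by [9].

*Proof.* **(a) A nearby vector with an explicit density.** Let $\psi(x)=H(x)/(1+x^6/N)$. Then
$$|\psi(x)-H(x)|\le \frac{|H(x)|\,x^6}N,\qquad|\psi'(x)|\le \frac{C(1+|x|)}{1+x^6/N}.$$
For large $N$ we have $|\lambda_k\psi'|\le\frac12$, $|\lambda_k\psi|\le1$ and $|\lambda_kx\psi(x)|\le C$ everywhere. So we can define $\eta_k$ by
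$$\eta_k-\lambda_k\psi(\eta_k)=\xi_k.$$

Since $|\eta_k-\xi_k|\le1$, we have $\eta_k=\xi_k+\lambda_kH(\eta_k)+\mathcal O(N^{-3/2})$. Substituting this into itself gives
$$\eta_k-\hat\xi_k=2\lambda_k^2\,\xi_kH(\xi_k)+\mathcal O(N^{-3/2}).$$
The first term is odd in $\xi_k$, so it is a martingale difference, of size $\mathcal O(1/N)$. By (B) and (M), $\big\||\eta-\hat\xi|_S\big\|_p\le CN^{-1/2+1/p}$. It remains to compare $\mathcal L(\eta)$ with $\gamma$.

**(b) The density.** The map $\xi\mapsto\eta$ is a triangular $C^1$ diffeomorphism. We now regard $\lambda_k$ as a function of the first $k-1$ coordinates of $x=\eta$. By change of variables, $\mathcal L(\eta)=L_N\gamma$, where $L_k=\ell_1\cdots\ell_k$, $L_0=1$ and
$$\ell_k=\big(1-\lambda_k\psi'(x_k)\big)\exp\Big(\lambda_kx_k\psi(x_k)-\tfrac12\lambda_k^2\psi(x_k)^2\Big).$$

For the rest of this proof, all expectations are under $\gamma$. The factor $\ell_k$ is bounded, has conditional mean $1$ given $x_1,\dots,x_{k-1}$, and satisfies $|\ell_k-1|\le CN^{-1/2}(1+|x_k|^3)$. For $q\geq2$, the inequality $\ell_k^q\le1+q(\ell_k-1)+C(\ell_k-1)^2$ then gives $\mathbb EL_k^q\le(1+C/N)^k$. Thus $L_k=\mathcal O(1)$.

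Direct differentiation shows that
$$\ell_k-1=D_{e_k}u_k,\qquad\text{where}\quad u_k=\int_0^{\lambda_k\psi(x_k)}e^{x_ky-y^2/2}\,dy.$$
On the range of integration, $|e^{x_ky-y^2/2}-1-x_ky|\le C(1+x_k^2)y^2$. Hence
$$r_k:=u_k-\lambda_kH(x_k)=\tfrac12\lambda_k^2\,x_kH(x_k)^2+\mathcal O(N^{-3/2}). \tag{8}$$
Since $H(x_k)=D_{e_k}^21$, telescoping the product gives
$$L_N-1=\sum_{k\le N}D_{e_k}(L_{k-1}r_k)+\sum_{k\le N}\lambda_kL_{k-1}\,D_{e_k}^31. \tag{9}$$

**(c) Spreading the cubic term over dyadic scales.** Regard $L_N$ as a density on $\mathbb R^{2N}$. It suffices to bound $\mathcal W_p^S(L_N\gamma,\gamma)$ there, since projecting onto the first $N$ coordinates does not increase $|\cdot|_S$. Let $n=\lfloor\log_2N\rfloor$ and
$$v_{k,i}=2^{-i}(e_k+\dots+e_{k+2^i-1})\quad(0\le i\le n),\qquad v_{k,n+1}=0.$$
Then $v_{k,0}=e_k$, and the Euclidean norms satisfy $|v_{k,i}|^2\le2^{-i}$. We have
$$D_v^3-D_w^3=D_{v-w}(D_v^2+D_vD_w+D_w^2),$$
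$$D_vD_w1=\langle v,x\rangle\langle w,x\rangle-\langle v,w\rangle=\mathcal O(|v||w|).$$
Telescoping over $i$ therefore gives polynomials $P_{k,i}=\mathcal O(2^{-i})$ such that
$$D_{e_k}^31=\sum_{i=0}^nD_{v_{k,i}-v_{k,i+1}}P_{k,i}.$$

The factor $\lambda_kL_{k-1}$ depends only on $x_1,\dots,x_{k-1}$, so it commutes with these operators. By (9), Lemma 4 applies with
$$V=\sum_{k\le N}L_{k-1}r_k\,e_k+\sum_{i=0}^n\sum_{k\le N}\lambda_kL_{k-1}P_{k,i}\,(v_{k,i}-v_{k,i+1}).$$

Fix $j\le 2N$. The leading term in (8) is odd in $x_k$, so by (B) the first sum contributes $\mathcal O(N^{-1/2})$ to $S_j(V)$.

In the second sum, $S_j(v_{k,i}-v_{k,i+1})$ lies in $[0,1]$ and is nonzero for at most $2^{i+1}$ values of $k$. Indeed, for $i<n$ it vanishes unless $k\le j<k+2^{i+1}$, and for $i=n$ we have $N<2^{n+1}$. Each scale $i$ thus contributes $2^{i+1}\,\mathcal O(N^{-1/2}2^{-i})=\mathcal O(N^{-1/2})$.

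Hence $S_j(V)=\mathcal O(N^{-1/2}\log N)$. Now (M) and Lemma 4 finish the proof. ∎

### 3.3. Proof of Theorem 2

Let $M_t=\int_0^t\rho_s\,dW_s$, with $\rho$ as in Section 2. Put
$$\xi_k=h^{-1/2}(W_{kh}-W_{(k-1)h}),\qquad\lambda_k=-\tfrac12\sqrt h\,\sigma'(\bar X_{(k-1)h}).$$
Taylor's formula gives $\rho_s=1-\sigma'(\bar X_{\underline s})(W_s-W_{\underline s})+\mathcal O(h)$. Also, the integral of $(W_s-W_{\underline s})\,dW_s$ over the $k$-th step equals $\frac h2H(\xi_k)$. It follows by BDG that
$$M_{jh}=\sqrt h\,S_j(\hat\xi)+\mathcal O(h),$$
and that the oscillation of $M-W$ on each step is $\mathcal O(h)$.

Couple $\hat\xi$ with a standard Gaussian vector $\zeta$ as in Proposition 5, sampling $\zeta$ given $\hat\xi$ with randomness independent of $W$. Let $B$ be $W$ plus the piecewise linear function with values $\sqrt h\,S_j(\zeta-\xi)$ at the times $jh$. The bridges of $W$ between grid points are independent of $(\xi,\zeta)$, so $B$ is a Brownian motion.

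We have $M_{jh}-B_{jh}=\sqrt h\,S_j(\hat\xi-\zeta)+\mathcal O(h)$. On each step $B-W$ is affine, so $M-B$ differs from its linear interpolation by at most the oscillation of $M-W$. Proposition 5 and (M) give
$$\big\||M-B|_\infty\big\|_p\le CN^{-1+1/p}\log N. \tag{10}$$

Finally, let $X$ solve (1) driven by $B$, in the filtration of $B$. The Lamperti transform $\varphi(x)=\int_{x_0}^xdy/\sigma(y)$ is bi-Lipschitz, and $\beta=b/\sigma-\sigma'/2$ is Lipschitz. By Itô's formula,
$$\varphi(X_t)=B_t+\int_0^t\beta(X_s)\,ds,\qquad\varphi(\bar X_t)=M_t+\int_0^t\beta(\bar X_s)\,ds+I_t,$$
where $I$ is as in Lemma 3, with
$$g(x,y)=\frac{b(x)}{\sigma(y)}-\frac{\sigma(x)^2\sigma'(y)}{2\sigma(y)^2}-\beta(y).$$
This $g$ vanishes on the diagonal, and it lies in $C_b^2$ because $\sigma\in C_b^3$. Gronwall's lemma, applied path by path, gives
$$|X-\bar X|_\infty\le C\big(|M-B|_\infty+|I|_\infty\big).$$
Lemma 3 and (10) complete the proof. ∎
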